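\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pol}{pol}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\Kb}{\overline{K}}
\newcommand{\hh}{\hat{h}}
\newcommand{\dd}{\mathfrak{d}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\title[Eventual stability in characteristic $p$]{Eventual stability and arboreal representations over function fields of characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $K$ be a function field of characteristic $p$, and let $\phi\in K(x)$ have degree $d$ with $2\le d<p$. Suppose that $\phi$ is neither isotrivial nor postcritically finite. We prove that for every non-periodic point $a$, the number of irreducible factors of $\phi^n(x)-a$ is bounded independently of $n$. This establishes the eventual stability conjecture of Jones and Levy for these maps, and in particular for all non-isotrivial polynomials of degree less than $p$. The proof compares upper and lower bounds for the ramification along one backward orbit, and the lower bound comes from excluding Riccati equations. We deduce a finite index theorem for the arboreal representations of maps with one free critical orbit, at every base point that is neither periodic nor postcritical.
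\end{abstract}
\maketitle

\section{Introduction}
Let $k$ be a field of characteristic $p$, let $K/k(t)$ be a finite extension, and let $\phi\in K(x)$ have degree $d\geq2$. Write $\phi^n$ for the $n$th iterate of $\phi$. We call $\phi$ \emph{isotrivial} if it is conjugate over $\Kb$ to a map defined over $\overline{k}$, and \emph{postcritically finite} if each critical point has a finite orbit.

For $a\in\PP(K)$, the pair $(\phi,a)$ is \emph{eventually stable} if the number of irreducible factors over $K$ of the equation $\phi^n(x)=a$, counted with multiplicity, is bounded independently of $n$. This fails when $a$ is periodic. Jones and Levy \cite[Conjecture 1.2]{JL} conjectured that for non-isotrivial maps there is no other obstruction.

The question is basic to dynamical Galois theory. If $a$ is not postcritical, then Galois acts on the $d$-ary tree $T_d$ of iterated preimages of $a$, with image $G_K(\phi,a)\leq\Aut(T_d)$. This image cannot have finite index unless $(\phi,a)$ is eventually stable. Bridy and Tucker \cite{BT} take eventual stability as a hypothesis in their finite index theorem for cubic polynomials.

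Earlier results concern special maps or special base points. Hamblen, Jones and Madhu \cite{HJM} treated $x^d+c$ at $a=0$, and Jones and Levy \cite{JL} extended their Eisenstein-type criterion. Bridy, Doyle, Ghioca, Hsia and Tucker \cite{BDGHT} treated $x^d+c$ for prime powers $d$ over function fields over $\overline{\mathbb{Q}}$. In characteristic $p$, Hindes and Jones \cite{HJ} used Riccati equations to produce primitive prime divisors, and obtained finite index at $a=0$ for a family of Eisenstein trinomials. Carney, Hindes and Tucker \cite{CHT} extended the primitive divisor theorem to all non-isotrivial polynomials, and proved a finite index theorem for quadratic polynomials in odd characteristic.

In this paper we prove eventual stability without any assumption on the shape of $\phi$ or on the primes dividing $a$. Let $\Mon(\phi)\leq S_d$ be the Galois group of $\phi(x)=T$ over $\Kb(T)$. We call $\phi$ \emph{tame} if it is separable and $p\nmid|\Mon(\phi)|$. Every map of degree $d<p$ is tame.

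\begin{theorem}\label{thm:main}
Let $K/k(t)$ be a function field, and let $\phi\in K(x)$ be a tame map of degree $d\geq2$ that is neither isotrivial nor postcritically finite. Then $(\phi,a)$ is eventually stable over $K$ for every non-periodic $a\in\PP(K)$.
\end{theorem}

For several classes of maps the hypothesis on the critical orbits is automatic.

\begin{corollary}\label{cor:JL}
Let $\phi\in K(x)$ be non-isotrivial. Suppose that $\phi$ is a polynomial of degree $d<p$, or that $d=2$ and $p$ is odd, or that $\phi=x^d+c$ with $p\nmid d$. Then $(\phi,a)$ is eventually stable if and only if $a$ is not periodic.
\end{corollary}

\begin{rmk}
Some hypothesis beyond non-isotriviality is needed. Tucker and Zhu \cite{TZ} observed that $(x^6,-1)$ is not eventually stable over $\mathbb{Q}$, and their example has an elliptic analogue. Let $p>3$, let $\phi$ be the Latt\`es map induced by multiplication by $6$ on a non-isotrivial elliptic curve, and let $a$ be the image of a point of order $2$. Then $\phi$ is tame and $a$ is not periodic. However, $\phi^{-n}(a)$ contains images of points of order $2^{n+1}3^i$ for each $0\leq i\leq n$.
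\end{rmk}

The same method determines Galois groups up to finite index. Write $K_n=K(\phi^{-n}(a))$.

\begin{theorem}\label{thm:index}
Let $\phi$ be as in Theorem \ref{thm:main}, and let $\gamma$ be a critical point with infinite orbit. Suppose that
\begin{enumerate}
\item[\textup{(1)}] every other critical point $\delta$ is preperiodic or satisfies $\phi^i(\delta)=\phi^j(\gamma)$ for some $i>j\geq0$;
\item[\textup{(2)}] the inertia groups above $\phi(\gamma)$ generate $\Mon(\phi)$.
\end{enumerate}
If $a\in\PP(K)$ is neither periodic nor postcritical, then there is $\epsilon>0$ such that
\[[K_n:K]\geq\epsilon\,|\Mon(\phi)|^{1+d+\dots+d^{n-1}}\quad\text{for all }n.\]
In particular, if $\Mon(\phi)=S_d$, then $G_K(\phi,a)$ has finite index in $\Aut(T_d)$.
\end{theorem}

Under (1), $\gamma$ is the only critical point above $\phi(\gamma)$. Hence (2) holds when $\Mon(\phi)=S_d$ and $\gamma$ is simple. For example, let $3\leq d<p$, and let $\phi=x^d+Ax^{d-1}+B$ be non-isotrivial with $A\neq0$. Its monodromy group is $S_d$, being transitive and containing a $(d-1)$-cycle and a transposition. If the orbit of $0$ meets the other finite critical point, as in the construction of \cite{HJ}, we obtain finite index at every base point that is neither periodic nor postcritical. Theorem \ref{thm:index} also applies to $x^d+c$ for every non-constant $c$ and every $d$ prime to $p$.

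\begin{rmk}
The proofs also work in characteristic zero, where every map is tame. They do not treat maps with $p\mid|\Mon(\phi)|$, nor the finite index problem for maps with several independent infinite critical orbits.
\end{rmk}

To prove Theorem \ref{thm:main}, we follow one backward orbit $x_0,x_1,\dots$ and put $D_n=[K(x_n):K]$. The argument has three parts.
\begin{enumerate}
\item The genus of $K(x_n)$ grows faster than $D_n$. Otherwise the $x_n$ satisfy a differential equation, which the dynamics reduces to a Riccati equation.
\item If about $\log\log D_n$ consecutive extensions $K(x_{i+1})/K(x_i)$ have degree $d$, then so do all later ones.
\item If no such run occurs, then conjugates of $x_n$ are so rarely congruent that the genus is $O(D_n)$. This contradicts (1).
\end{enumerate}
The use of Riccati equations and auxiliary differential polynomials goes back to Osgood \cite{Osgood}, and was applied to backward orbits in \cite{HJ}. Part (1) uses symmetric differentials in the manner of Bogomolov \cite{Bog} and Vojta \cite{Vojta}. Over $\mathbb{C}$, Ji and Xie \cite{JX} have proved a genus growth theorem for general curves of small height, using bifurcation theory.

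\section{Riccati equations and ramification in backward orbits}\label{sec:riccati}
Throughout, $\phi$ is as in Theorem \ref{thm:main}. Extending the constant field can only create factors and lower the degrees $[K_n:K]$, so we assume that $k$ is algebraically closed.

We first fix notation. Let $w$ run over the valuations of $\Kb$ that extend normalized valuations of $K$. For a finite extension $L/K$, let $e_w(L)$ be the ramification index. If $\psi(w)$ depends only on $w|_L$, put
\[\int\psi=\frac1{[L:K]}\sum e_w(L)\,\psi(w),\]
with one term for each place of $L$. The product formula says that $\int w(\alpha)=0$ for $\alpha\neq0$. If $L/K$ is separable, let $\dd_L(w)$ be the valuation of its different, and put
\[r(L)=\int\dd_L=\frac{2g_L-2}{[L:K]}-(2g_K-2).\]

For a vector or polynomial $P$, let $w(P)$ be the least valuation of a coefficient, and put $h(P)=-\int w(P)$. The height $h(x)$ of a point of $\PP$ is that of a lift to $\Kb^2$. If $\xi,\zeta$ lift $x\neq y$, put $\lambda_w(x,y)=w(\xi\wedge\zeta)-w(\xi)-w(\zeta)\geq0$. Then $\int\lambda_w(x,y)=h(x)+h(y)$. We write $x\equiv y$ when $\lambda_w(x,y)>0$. Finally, $u^+=\max(u,0)$.

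We use Siegel's lemma in the following form, which follows from Riemann--Roch (see \cite{Thunder}). Let $V\subseteq K^N$ be a nonzero subspace whose annihilator in $\Kb^N$ has a basis with heights summing to $H$. Then $V$ contains a nonzero vector of height at most $H/\dim V+g_K$.

The canonical height $\hh=h+O(1)$ satisfies $\hh\circ\phi=d\hh$. Since $\phi$ is not isotrivial, a theorem of Baker \cite[Theorem 1.6]{Baker} gives, for each finite $L/K$, an $\epsilon>0$ such that only finitely many points of $\PP(L)$ have $\hh\leq\epsilon$. In particular, points with infinite orbit have positive height. We fix a critical value $v$ with $\hh(v)>0$.

A \emph{backward orbit} of $a$ is a sequence with $x_0=a$ and $\phi(x_{n+1})=x_n$. Put
\[L_n=K(x_n),\qquad D_n=[L_n:K].\]
We say that \emph{step $n$ is full} if $[L_{n+1}:L_n]=d$. Theorem \ref{thm:main} will follow from the next statement.

\begin{theorem}\label{thm:path}
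In every backward orbit of a non-periodic point, all but finitely many steps are full.
\end{theorem}

The conclusion is equivalent to $\inf D_n/d^n>0$. It is therefore unaffected by a change of coordinate, by deleting initial terms, or by passing to a finite extension or a finite index subfield of $K$ over which $\phi$ and $a$ are defined. The $x_n$ are distinct and $\hh(x_n)=\hh(a)/d^n$. By Baker's theorem, $D_n\to\infty$ and only finitely many $x_n$ are postcritical. So we may assume that $a$ is not postcritical.

Let $\mathcal T=\bigcup_n\phi^{-n}(a)$. Choose the coordinate so that $a$ and two other points of $\mathcal T$ lie in $k$. By Baker's theorem $\mathcal T$ contains only finitely many constants, so a further constant change of coordinate gives $\infty\notin\mathcal T\cup\{v\}$. Write $\phi$ in lowest terms with monic denominator. Replace $K$ by the field that its coefficients generate over $k$, and let $t$ be a separating element of this field. From now on we allow only separable extensions of $K$.

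Write $x'$ for the derivative with respect to $t$ of an element separable over $K$. All points of $\mathcal T$ are separable, as $a$ is not postcritical. For $g\in K(X)$, write $g_X$ and $g_t$ for the partial derivatives, so that $g(x)'=g_X(x)x'+g_t(x)$. The coefficients of $\phi$ do not all have derivative zero, so $\phi_t\neq0$. We put $r_n=r(L_n)$.

Fix a homogeneous lift $F=(F_0,F_1)$ of $\phi$. Fix also a finite set $S$ of places of $K$, outside which $F$ has integral coefficients, unit resultant and separable reduction. We write $w\notin S$ when $w$ lies above no place of $S$. The letter $C$ denotes positive constants depending only on the data fixed so far.

\begin{lemma}\label{lem:noRiccati}
Let $R\in\Kb[X]$ have degree at most $2$ and satisfy
\begin{equation}\label{eq:inv}
\phi_XR+\phi_t=R\circ\phi .
\end{equation}
Then no $x\in\mathcal T$ satisfies the Riccati equation $x'=R(x)$.
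\end{lemma}
\begin{proof}
If $x\in\mathcal T\setminus\{a\}$, then $\phi_X(x)\neq0$. By \eqref{eq:inv}, $x$ satisfies the equation if and only if $\phi(x)$ does. So if one point of $\mathcal T$ satisfies it, then all do. In that case $R$ vanishes at three constants, whence $R=0$ and $\phi_t=0$, a contradiction.
\end{proof}

We next reduce general first order equations to Riccati equations. Let $Q\in\Kb(X)[Y]$ be monic of degree $s\geq1$, and let $g\in K(X)$ be separable and non-constant. Define the monic polynomial
\[g^*Q=g_X^{-s}\,Q(g,\;g_XY+g_t).\]
The chain rule gives $(g_1\circ g_2)^*=g_2^*g_1^*$. For $z\in\Kb$, let $\pol_z(Q)$ be the largest pole order at $z$ of a coefficient of $Q$. This is also the sum of the pole orders of the roots of $Q$, for any extension of the valuation at $z$. Put $\pol_\infty(Q)=\pol_0((1/X)^*Q)$ and $\pol(Q)=\sum_{z\in\PP}\pol_z(Q)$. Thus $\pol(Q)=0$ if and only if every root is integral over $\Kb[X]$ and is $O(X^2)$ at infinity.

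Since $\phi$ is not postcritically finite, we can fix $\ell_0$ such that $\phi^{\ell_0}$ has at least five critical values.

\begin{lemma}\label{lem:poles}
\textup{(a)} We have $\pol(g^*Q)\geq\deg(g)\pol(Q)$.

\textup{(b)} If $\pol((\phi^{\ell_0+1})^*Q)=0$, then $Q=(Y-R)^s$ for some $R\in\Kb[X]$ of degree at most $2$ satisfying \eqref{eq:inv}.
\end{lemma}
\begin{proof}
For (a), it suffices to show that $\pol_z(g^*Q)\geq e\pol_{g(z)}(Q)$, where $e$ is the local degree of $g$ at $z$. Using $1/X$, we may assume that $z$ and $g(z)$ are finite. Then $g_X$ and $g_t$ are regular at $z$. The roots of $Q(g,Y)$ are $g_X\eta+g_t$, where $\eta$ runs over the roots of $g^*Q$, and the inequality follows.

For (b), put $g=\phi^{\ell_0}$. By (a), none of $Q$, $\phi^*Q$, $g^*Q$, $g^*\phi^*Q$ has a pole. We use the following observation.
\begin{itemize}
\item[$(\dagger)$] If $m\geq1$, and both $\theta$ and $(\theta\circ g)/g_X^m$ are polynomials of degree at most $2m$, then $\theta=0$.
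\end{itemize}
Indeed, a nonzero regular tensor $\theta\,(d/dX)^m$ has $2m$ zeros on $\PP$. If its pullback is regular, then it vanishes to order at least $m/2$ at each critical value of $g$, and there are at least five of these.

Suppose that $Q$ has $u\geq2$ distinct roots. Let $\theta=\prod(\eta_1-\eta_2)^q$, the product being over ordered pairs of distinct roots, where $q$ is a power of $p$ chosen so that $\theta\in\Kb(X)$. With $m=qu(u-1)$, the corresponding product for $g^*Q$ is $(\theta\circ g)/g_X^m$. This contradicts $(\dagger)$. So $Q$ has a single root $\eta$.

Let $q$ be the least power of $p$ with $R=\eta^q\in\Kb(X)$. Then $R$ and $\tilde R=(R\circ g-g_t^q)/g_X^q$ are polynomials of degree at most $2q$. If $q>1$, then $R_X\neq0$ and $\tilde R_X=(R_X\circ g)/g_X^{q-1}$, and both derivatives have degree at most $2q-2$. This again contradicts $(\dagger)$. Hence $Q=(Y-R)^s$ with $\deg R\leq2$.

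Finally, write $\phi^*(Y-R)=Y-R_1$. Then $(\dagger)$ with $m=1$ applies to $\theta=R-R_1$. So $R_1=R$, which is \eqref{eq:inv}.
\end{proof}

\begin{proposition}\label{prop:noODE}
\textup{(a)} No nonzero element of $K(X)[Y]$ vanishes at $(x_n,x_n')$ for all large $n$.

\textup{(b)} There are constants $C_1,C_2$ with the following property. Let $B\geq2$ and $\ell=\lceil C_1\log B\rceil\leq n$. Suppose that steps $n-\ell,\dots,n-1$ are full and that $D_n>B^{C_2}$. Then no nonzero $P\in K[X,Y]$ of degree at most $B$ vanishes at $(x_n,x_n')$.
\end{proposition}
\begin{proof}
The elements considered in (a), together with $0$, form a proper ideal of $K(X)[Y]$. If it has a monic generator $Q$, then $\phi^*Q$ lies in the ideal and has the same degree. So $\phi^*Q=Q$, and $\pol(Q)=0$ by Lemma \ref{lem:poles}(a). Lemma \ref{lem:poles}(b) now contradicts Lemma \ref{lem:noRiccati}.

For (b), choose $C_1$ so that $d^{\ell-\ell_0-1}>2B$, and $C_2$ so that $B^{C_2}\geq10B^3d^{2\ell}$. Suppose that $P$ exists. We may take it irreducible, and it involves $Y$ because $D_n>B$. Divide it by its leading coefficient to get a monic $Q\in K(X)[Y]$ with $\pol(Q)\leq2B$. Put $g=\phi^\ell$ and let $\eta$ be a root of $Q$. Write the minimal polynomial of $g_X\eta+g_t$ over $K(g)$ as $Q_1(g,Y)$. Then $Q$ divides $g^*Q_1$, which is squarefree because $K(X)/K(g)$ is separable. We claim that $Q=g^*Q_1$.

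Let $\mathcal O\subset K(g)$ and $\tilde{\mathcal O}\subset K(X)$ be the local rings at $x_{n-\ell}$ and $x_n$. Since the intervening steps are full, $\tilde{\mathcal O}$ is the integral closure of $\mathcal O$ in $K(X)$. We have $g_X\in\tilde{\mathcal O}^*$, $g_t\in\tilde{\mathcal O}$ and $Q\in\tilde{\mathcal O}[Y]$. Hence $Q_1(g,Y)\in\mathcal O[Y]$, and it vanishes at $(x_{n-\ell},x_{n-\ell}')$. For any monic irreducible factor $\tilde Q$ of $g^*Q_1$, the substitution $Y\mapsto g_XY+g_t$ defines an injective integral homomorphism
\[\mathcal O[Y]/(Q_1(g,Y))\longrightarrow\tilde{\mathcal O}[Y]/(\tilde Q).\]
Some maximal ideal of the target lies over the point $(x_{n-\ell},x_{n-\ell}')$, and it can only be $(x_n,x_n')$. So $\tilde Q(x_n,x_n')=0$.

If $\tilde Q\neq Q$, then their resultant is a nonzero element of $K(X)$ vanishing at $x_n$. To bound its degree, use heights over the function field $\Kb(X)/\Kb$. The roots of $Q$ have height at most $B$. Since $g_X$ and $g_t$ have degree at most $2d^\ell$, and conjugation over $K(g)$ preserves heights, the roots of $g^*Q_1$ have height at most $B+8d^\ell$. There are at most $B^2d^\ell$ pairs of roots. So the resultant has degree at most $10B^3d^{2\ell}<D_n$, which is impossible. This proves the claim.

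Lemma \ref{lem:poles}(a) now gives $d^{\ell-\ell_0-1}\pol((\phi^{\ell_0+1})^*Q_1)\leq2B$, so this pole count is zero. Lemma \ref{lem:poles}(b), applied to $Q_1$, contradicts Lemma \ref{lem:noRiccati} at the point $x_{n-\ell}$.
\end{proof}

We can now carry out the first part of the argument.

\begin{proposition}\label{prop:genus}
The sequence $r_n$ is unbounded.
\end{proposition}
\begin{proof}
Suppose not, and choose an integer $M\geq1$ with $2g_{L_n}-2\leq(M-1)D_n$ for all $n$. Let $\mathcal B$ be the smooth projective curve with function field $K$. By a \emph{model} we mean a surface obtained from $\mathcal B\times\PP$ by blowing up points, and we write $E$ for the class of a fibre over $\mathcal B$. On a model where $\phi^i$ extends to a morphism to $\PP_k$, let $H_i$ be the class of a fibre of that morphism. Then $H_i$ is nef, $H_i^2=0$ and $H_i\cdot E=d^i$. The intersection of $H_i$ with the closure of a point $x$ is $[K(x):K]\,h(\phi^i(x))$.

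Fix $j$, to be chosen below, and a model $\mathcal X$ on which $\phi^j$ extends. Since $\phi^j$ is separable, the canonical class is numerically
\[\mathcal K=-2H_j+(2g_K-2)E+\mathcal R,\]
where $\mathcal R$ is effective and restricts to the ramification divisor of $\phi^j$ on the generic fibre. For $N>j$, choose a model $\mathcal X_N\to\mathcal X$ on which $\phi^N$ extends, pull everything back to it, and put $\mathcal L=d^{-N}H_N$. Representing $H_j$ by the fibre over a general $c\in k$, we get
\[\mathcal L\cdot H_j=d^{j-N}h(\phi^{N-j}(c))\leq C,\]
with $C$ independent of $j$ and $N$. Also $\mathcal L\cdot\mathcal R\geq\sum_z d^{-N}h(\phi^N(z))$, where $z$ runs over the critical points of $\phi^j$ with multiplicity. As $N\to\infty$, this sum tends to $j\sum_\delta\hh(\delta)$, where $\delta$ runs over the critical points of $\phi$ with multiplicity. The last sum is positive. So we can choose $j$ such that $\mathcal L\cdot\mathcal K\geq2M+1$ for all large $N$.

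Let $\Omega$ be the pullback of $\Omega^1_{\mathcal X/k}$ to $\mathcal X_N$. The number $\sigma=c_1(\Omega)^2-c_2(\Omega)$ does not depend on $N$. Choose an integer $A>|\sigma|+2$, and put $\Lambda=A\mathcal L-ME$. We have $\mathcal K\cdot E=-2$ and $\Lambda^2=-2AM$, so
\[\sigma+3\mathcal K\cdot\Lambda+3\Lambda^2=\sigma+6M+3A(\mathcal L\cdot\mathcal K-2M)>0 .\]
For $m$ divisible by $d^N$, Riemann--Roch gives
\[\chi\big(\Sym^m\Omega\otimes\mathcal O(m\Lambda)\big)=\tfrac16m^3(\sigma+3\mathcal K\cdot\Lambda+3\Lambda^2)+O(m^2).\]
On a general fibre this bundle is filtered by line bundles of degree at least $m(A-2)>0$, so its $H^2$ vanishes by Serre duality. Hence it has a nonzero section $\omega$ for some $m$.

Pull $\omega$ back to the smooth projective curve with function field $L_n$, through the closure of $x_n$. The result is a section of a line bundle of degree
\[m\big(2g_{L_n}-2+AD_nd^{-N}h(\phi^N(x_n))-MD_n\big)\leq mD_n\big(A\hh(x_n)+ACd^{-N}-1\big).\]
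We may take $N$ so large that $ACd^{-N}<1/2$. Then the degree is negative for all large $n$, and the pullback vanishes. In a rational trivialization, $\omega=P(X,dX/dt)\,dt^m$ with $0\neq P\in K(X)[Y]$. Thus $P(x_n,x_n')=0$ for all large $n$, contrary to Proposition \ref{prop:noODE}(a).
\end{proof}

\section{Congruences for points of small height}
This section contains two applications of Siegel's lemma. The first bounds the zeros of a coordinate at a point of small height on a plane curve. It is essential that the requirements on the point are only polynomial in the size of the curve. The proof uses a basis of products of iterates, which also appears in work on lower bounds for canonical heights; see \cite{Mello}.

\begin{lemma}\label{lem:curve}
Let $M\geq2d$. Let $\Gamma\in K[X,W]$ be irreducible, with degree and height at most $M$. Suppose that $e=\deg_W\Gamma\geq1$ and $\Gamma_0=\Gamma(X,0)\neq0$. Put $H=\sum\hh(z)$, summed over the roots of $\Gamma_0$ with multiplicity. Let $(x,y)\in\Kb^2$ satisfy $\Gamma(x,y)=0$, $y\neq0$ and
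\[h(y)\leq M,\qquad[K(x):K]\geq M^{12},\qquad\hh(x)\leq M^{-10}.\]
Let $\mathcal W$ be the set of $w\notin S$ with $w(\Gamma_0)=w(\Gamma)$ and $w(x)\geq0$. Then
\[\int_{\mathcal W}w(y)^+\leq\frac He+\frac CM .\]
\end{lemma}
\begin{proof}
We may assume that $M$ is an integer. Put $T=M^3$, and choose $A=d^N$ with $M^{10}\leq A<dM^{10}$. Write $F^i=(F_0^{(i)},F_1^{(i)})$ for the iterates of $F$, and consider the $A$ polynomials
\[U(X)=\prod_{i=0}^{N-1}F_0^{(i)}(X,1)^{\alpha_i}\,F_1^{(i)}(X,1)^{d-1-\alpha_i},\qquad0\leq\alpha_i<d .\]
They have degree less than $A$. They are linearly independent, because the products $\prod(\phi^i)^{\alpha_i}$ form a basis of $K(X)$ over $K(\phi^N)$. Let $V$ be the $K$-space with basis $UW^l$, $0\leq l<e$. For $P\in V$, we compute $w(P)$ and $h(P)$ in this basis. Let $V_0$ be the intersection of $V$ with the ideal $(\Gamma,W^T)$.

We first bound the Taylor coefficients of $U$. There are constants $c_w\geq0$, zero outside $S$, such that $w(F(\zeta))\leq w(F)+d\,w(\zeta)+c_w$ for all $\zeta\neq0$. If $w(\xi-\zeta)\geq w(\zeta)+s$ with $s\geq0$, it follows that
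\[w(F(\xi)-F(\zeta))\geq w(F(\zeta))+s-c_w .\]
By induction, $w(F^i(X,1))\geq w(F^i(z,1))$ for $i\leq N$ on the disc $w(X-z)\geq Nc_w$. By Cauchy's estimate, the coefficient of $(X-z)^l$ in $U$ has valuation at least
\begin{equation}\label{eq:taylor}
(d-1)\sum_{i<N}w(F^i(z,1))-lNc_w .
\end{equation}
Moreover, the first term in \eqref{eq:taylor} has integral at least $-A\hh(z)-CN$.

Write $\Gamma=\Gamma_0-W\Gamma_1$ and $\Theta=\sum_{i<T}\Gamma_0^{T-1-i}(W\Gamma_1)^i$, so that $\Gamma\Theta\equiv\Gamma_0^T\pmod{W^T}$. As $\Theta$ is not a zero divisor modulo $W^T$, we have $P\in V_0$ if and only if $P\Theta\in(\Gamma_0^T,W^T)$. This says that for each root $z$ of $\Gamma_0$, of multiplicity $m_z$, the coefficients of $(X-z)^iW^l$ in $P\Theta$ vanish for $i<Tm_z$ and $l<T$.

For a given $z$, these linear forms factor through the local ring of $\Kb[X,W]/(\Gamma,W^T)$ at $(z,0)$. So they span a space of dimension at most $Tm_z$. We have $h(z)\leq h(\Gamma)\leq M$, so the expansion of $\Theta$ at $(z,0)$ has height at most $2TM^2$. By \eqref{eq:taylor}, each form has height at most $A\hh(z)+CNTM^2$. Since $\sum m_z\leq M$ and $H\leq CM$, Siegel's lemma gives a nonzero $P\in V_0$ with
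\[h(P)\leq\frac{TAH+CNT^2M^3}{Ae-TM}+g_K\leq\frac{TH}e+C .\]

Since $\deg_WP<e$, the polynomials $P$ and $\Gamma$ are coprime. Their resultant in $W$ has degree less than $M^{12}$, so $P(x,y)\neq0$. For every $w$,
\[w(P(x,y))\geq w(P)+(d-1)\sum_{i<N}w(F^i(x,1))+(e-1)\min(0,w(y)).\]
Suppose that $w\in\mathcal W$ and $w(y)>0$. Then the last two terms vanish, and the bound improves by $Tw(y)$. To see this, scale so that $w(P)=w(\Gamma)=w(\Gamma_0)=0$, and write $P\equiv\Gamma Q\pmod{W^T}$ with $\deg_WQ<T$. The coefficients of $P$ as a polynomial are integral. Comparing successive powers of $W$ and using Gauss's lemma shows that $Q$ is integral too. Hence $w(P(x,y))\geq Tw(y)$.

The product formula now gives
\[T\int_{\mathcal W}w(y)^+\leq h(P)+A\hh(x)+CN+eM\leq\frac{TH}e+CM^2 .\qedhere\]
\end{proof}

As a consequence, two small points whose orbits take a long time to merge are rarely congruent.

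\begin{proposition}\label{prop:collide}
There is a constant $C_3$ with the following property. Let $j\geq1$, and let $x,\tilde x\in\Kb^*$ satisfy $\phi^j(x)\neq\phi^j(\tilde x)$ and $\phi^{j+1}(x)=\phi^{j+1}(\tilde x)$. If $[K(x):K]\geq d^{C_3j}$ and $\hh(x)\leq d^{-C_3j}$, then
\[\int_{w\notin S}\lambda_w(x,\tilde x)\leq Cd^{-j}.\]
\end{proposition}
\begin{proof}
Put $\Phi(\xi,\zeta)=(F(\xi)\wedge F(\zeta))/(\xi\wedge\zeta)$. The form $\Phi(\xi,\xi)$ cuts out the critical points of $\phi$, and has nonzero reduction outside $S$. The polynomial
\[G(X,W)=\Phi\big(F^j(X,1),\,F^j(X+W,1)\big)\]
vanishes at $(x,\tilde x-x)$ and has degree and height at most $Cd^j$. For $w\notin S$ we have $w(G)=w(G(X,0))=0$. Let $\Gamma$ be an irreducible factor of $G$ that vanishes at $(x,\tilde x-x)$. By Gauss's lemma, $h(\Gamma)\leq Cd^j$ and $w(\Gamma_0)=w(\Gamma)$ for $w\notin S$.

In the coordinates $X$ and $Y=X+W$, the curve $\Gamma=0$ is a component of $\phi^{j+1}(X)=\phi^{j+1}(Y)$. Its two projections therefore have the same degree $e\geq1$, and so $\deg\Gamma_0\leq2e$. Each root of $\Gamma_0$ is mapped by $\phi^j$ to a critical point, so has canonical height at most $Cd^{-j}$. Thus $H/e\leq Cd^{-j}$.

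Lemma \ref{lem:curve}, with $M$ a large constant multiple of $d^j$, now bounds the integral over those $w\notin S$ with $w(x)\geq0$. For the remaining $w$, conjugate $\phi$ by $1/X$.
\end{proof}

The second application shows that $z-b$ has mostly simple zeros when $b$ has large height. If $L=K(z)$ and $b\in K$, we call $w$ \emph{simple for $(z,b)$} when $\lambda_w(z,b)=1/e_w(L)$.

\begin{lemma}\label{lem:simple}
Let $L=K(z)$ be separable over $K$, let $b\in K^*$, and let $B\geq2$ be an integer. Suppose that no nonzero polynomial over $K$ of degree at most $2B$ vanishes at $(z,z')$. Let $\Sigma$ be a finite set of places of $K$, and let $\mathcal W$ be the set of $w\notin\Sigma$ that are simple for $(z,b)$. Then
\[\int_{\mathcal W}\lambda_w(z,b)\geq h(b)-|\Sigma|-C\Big(\frac{h(b)}B+B\big(1+h(z)+r(L)\big)\Big).\]
\end{lemma}
\begin{proof}
Write $e_w=e_w(L)$ and $\lambda_w=\lambda_w(z,b)$. Put $\mu(w)=(\dd_L(w)+w(dt))^+$, where $w(dt)$ is the order of $dt$ at the place of $K$ below $w$. Then $\int\mu\leq r(L)+C$. For $\alpha\in L$ we have
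\[w(\alpha')\geq w(\alpha)-1/e_w-\mu(w),\qquad w(\alpha')\geq2\min(0,w(\alpha))-\mu(w).\]

Siegel's lemma gives a nonzero $P\in K[X,Y]$ of degree at most $B$ with $P(b,b')=0$ and $h(P)\leq C(h(b)/B+1)$. By hypothesis $P(z,z')\neq0$. For every $w$,
\[w(P(z,z'))\geq w(P)+2B\min(0,w(z))-B\mu(w).\]
If $w(b)\geq0$ and $\lambda_w>0$, then subtracting $P(b,b')=0$ improves this bound by $\lambda_w-1/e_w$. The product formula gives
\[\int_{w(b)\geq0}(\lambda_w-1/e_w)^+\leq C\Big(\frac{h(b)}B+B\big(1+h(z)+r(L)\big)\Big).\]
The same argument applies to $1/z$ and $1/b$, since an equation of degree $B$ for $1/z$ yields one of degree at most $2B$ for $z$. So the bound holds for the integral over all $w$.

Finally, $\int\lambda_w\geq h(b)$. If $w$ is not simple, then $\lambda_w\leq2(\lambda_w-1/e_w)^+$. The simple $w$ above $\Sigma$ contribute at most $|\Sigma|$.
\end{proof}

\section{Inertia groups and eventual stability}
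We begin with a group-theoretic fact about the generic tree. Let $T$ be an indeterminate, and let $\mathcal N$ be the closed normal subgroup of the absolute Galois group of $\Kb(T)$ generated by the inertia groups above $T=v$.

\begin{lemma}\label{lem:J}
There is $J\geq1$ such that any two solutions of $\phi^J(X)=T$ with the same image under $\phi$ lie in the same $\mathcal N$-orbit.
\end{lemma}
\begin{proof}
Let $s_n$ be the number of $\mathcal N$-orbits on $\phi^{-n}(T)$. Then $s_{n-1}\leq s_n$, and any $J$ with $s_{J-1}=s_J$ will do. So it suffices to bound $s_n$. By L\"uroth's theorem, $\phi^n=g_1\circ g_2$, where $g_1$ has degree $s_n$ and is unramified above $v$. All ramification of $\phi^n$ above $v$ thus comes from $g_2$. Since $v$ is a critical value of $\phi$, Riemann--Hurwitz gives
\[d^{n-1}\leq d^n-|\phi^{-n}(v)|\leq2\deg g_2-2<2d^n/s_n .\]
Hence $s_n<2d$.
\end{proof}

We record some consequences of tameness. First, every critical point $\delta$ is separable over $K$. Indeed, use constant coordinates in which $\delta$ and $\phi(\delta)$ are finite. If $K(\delta)/K$ is inseparable, then $K\subseteq K(\delta)^p$. Since $\phi_X(\delta)=0$, the differential of $\phi(\delta)$ vanishes, so $\phi(\delta)\in K(\delta)^p$. Then $\delta$ is inseparable over $K(\phi(\delta))$, and $p$ divides the local degree at $\delta$. This is impossible, as that degree divides $|\Mon(\phi)|$.

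Next, for fixed $J\geq1$, let $\pi:Z\to\PP$ be the Galois closure of $\phi^J$ over the separable closure of $K$, with group $\mathcal G$. The order of $\mathcal G$ is prime to $p$, so the points above the branch points are rational and $Z$ is smooth. After a finite separable extension of $K$, we may assume that the critical points, the cover, its automorphisms and the points $\eta\in\pi^{-1}(v)$ are defined over $K$. Let $I_\eta\leq\mathcal G$ be the stabilizer of $\eta$. These groups have a common order $\iota$.

If $y\in Z$ lies above $x_n$, then $K(y)$ is the splitting field of $\phi^J(X)=x_n$ over $L_n$. The action on $y$ identifies $\Gal(K(y)/L_n)$ with a subgroup of $\mathcal G$. In particular, every $L_n/K$ is tamely ramified.

\begin{proposition}\label{prop:inertia}
For each $n$ in an infinite set, suppose given integers $m<n$ and $B\geq2$ and a finite set $\Sigma$ of places of $K$. Assume that
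\begin{enumerate}
\item[\textup{(1)}] steps $m,\dots,n-1$ are full;
\item[\textup{(2)}] no nonzero polynomial over $K$ of degree at most $2B$ vanishes at $(x_m,x_m')$;
\item[\textup{(3)}] $B\to\infty$ and $B(1+r_m)+|\Sigma|=o(d^{n-m})$ as $n\to\infty$.
\end{enumerate}
Let $n$ be large, let $y\in Z$ lie above $x_n$, and let $\eta\in\pi^{-1}(v)$. Then there is $w\notin S\cup\Sigma$ such that $x_n\equiv v$ and the inertia group of $w$ in $\Gal(K(y)/L_n)$ is $I_\eta$.
\end{proposition}
\begin{proof}
For each $\eta$, choose $\psi_\eta\in K(Z)$ whose divisor of zeros is $\nu\eta$ for some $\nu\geq1$. Enlarge $S$ so that, outside $S$, the point $v$ is integral, the cover and the $\psi_\eta$ have good reduction, and the points $\eta$ remain distinct. For $w\notin S$, let $\lambda_w(y,\eta)$ be the local intersection number on the smooth model. It lies in the value group of $K(y)$, and
\begin{equation}\label{eq:decomp}
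\nu\lambda_w(y,\eta)=w(\psi_\eta(y))^+,\qquad\lambda_w(x_n,v)=\iota\sum_\eta\lambda_w(y,\eta).
\end{equation}
At most one term of the sum is nonzero.

Let $\Gamma(\pi,\psi_\eta)=0$ be the irreducible relation between $\pi$ and $\psi_\eta$, and put $e=\deg_W\Gamma$. Taking norms shows that $\Gamma_0$ is a scalar multiple of $(X-v)^{\nu e/|\mathcal G|}$. Enlarge $S$ again so that $w(\Gamma_0)=w(\Gamma)$ outside $S$. The heights of the points $y$ are bounded, $D_n\to\infty$ and $\hh(x_n)\to0$. So Lemma \ref{lem:curve}, with $M$ arbitrarily large, gives
\begin{equation}\label{eq:upper}
\int_{w\notin S}\lambda_w(y,\eta)\leq\frac{\hh(v)}{|\mathcal G|}+o(1).
\end{equation}

Put $b=\phi^{n-m}(v)$, so that $h(b)=d^{n-m}\hh(v)+O(1)$. By Lemma \ref{lem:simple}, at least $(1-o(1))D_mh(b)$ places of $L_m$ outside $S\cup\Sigma$ are simple for $(x_m,b)$. Good reduction gives
\[\lambda_w(x_m,b)=\sum_{\phi^{n-m}(x)=x_m}\lambda_w(x,v)\qquad(w\notin S).\]
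By (1), the points $x$ in this sum are the conjugates of $x_n$ over $L_m$. Hence each of these places of $L_m$ lies below a place of $L_n$ that is simple for $(x_n,v)$. Let $\mathcal W$ be the set of $w\notin S\cup\Sigma$ that are simple for $(x_n,v)$. Since $D_n=d^{n-m}D_m$, we obtain
\[\int_{\mathcal W}\lambda_w(x_n,v)\geq\hh(v)-o(1).\]
By \eqref{eq:decomp} and \eqref{eq:upper}, the points of $\pi^{-1}(v)$ other than $\eta$ account for at most $(1-\iota/|\mathcal G|)\hh(v)+o(1)$ of this integral. So some $w\in\mathcal W$ has $\lambda_w(y,\eta)>0$.

For this $w$ we have $\lambda_w(y,\eta)=1/(\iota\,e_w(L_n))$, so its inertia group in $\Gal(K(y)/L_n)$ has order at least $\iota$. That group fixes the reduction of $y$, hence fixes $\eta$. It therefore equals $I_\eta$.
\end{proof}

For the rest of this section, $J$ is as in Lemma \ref{lem:J}. We need the following bound for the different.

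\begin{lemma}\label{lem:different}
Let $m<n$, and let $\sigma$ run over the $L_m$-embeddings of $L_n$ in $\Kb$ that move $x_{m+1}$. Then
\[\dd_{L_{m+1}}(w)-\dd_{L_m}(w)\leq\sum_\sigma\lambda_w(x_n,\sigma x_n).\]
In particular, $r_n\leq C\log D_n$.
\end{lemma}
\begin{proof}
For an embedding $\sigma\neq1$, let $i_w(\sigma)$ be the minimum of $w(\sigma\alpha-\alpha)^+$ over the $w$-integral $\alpha\in L_n$. Taking $\alpha=x_n$ or $1/x_n$ gives $i_w(\sigma)\leq\lambda_w(x_n,\sigma x_n)$. If $\sigma$ does not preserve the place of $w$, then $i_w(\sigma)=0$. Otherwise the minimum is attained at a uniformizer, since the residue field is algebraically closed. Thus, for any intermediate field $L$, the different of $L_n/L$ has valuation $\sum i_w(\sigma)$, summed over the $L$-embeddings $\sigma\neq1$; compare \cite[IV, \S1]{Serre}. Subtracting the cases $L=L_m$ and $L=L_{m+1}$ gives the inequality.

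Taking $n=m+1$ and integrating shows that $r_{m+1}-r_m\leq C$. At most $\log_2D_n$ of the first $n$ steps are non-trivial extensions, and the last claim follows.
\end{proof}

We now show that a short run of full steps continues forever.

\begin{proposition}\label{prop:run}
Suppose that infinitely many steps are not full. Then there is $C_4$ such that, for all large $n$, any run of consecutive full steps ending with step $n-1$ has length at most $C_4\log\log D_n$.
\end{proposition}
\begin{proof}
For large $n$, put $j=\lceil4\log_d\log D_n\rceil$, $m=n-j$ and $B=\lceil d^{j/2}\rceil$. By Lemma \ref{lem:different}, $B(1+r_m)=o(d^j)$. Moreover, $D_m\geq D_n/d^j$ eventually exceeds any fixed power of $B$. So there is a constant $C_5$ with the following property. If the $\lceil C_5\log\log D_n\rceil$ steps ending with step $n-1$ are full, then Proposition \ref{prop:noODE}(b) applies to $x_m$ and $2B$, and the hypotheses of Proposition \ref{prop:inertia} hold with $\Sigma=\emptyset$.

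For large such $n$, the group $\Gal(K(y)/L_n)$ contains every $I_\eta$, and so contains the image of $\mathcal N$. By Lemma \ref{lem:J}, the $d$ solutions of $\phi(X)=x_{n+J-1}$ are conjugate over $L_n$. An automorphism carrying one of them to another fixes $x_{n+J-1}$. Hence step $n+J-1$ is full.

Now let $n$ be large, and suppose that a run ending with step $n-1$ has length at least $C_5\log\log D_n+J+1$. Applying the above to $n-J+1$ shows that step $n$ is full. The run has grown by $1$, while $C_5\log\log D_{n+1}\leq C_5\log\log D_n+1$. By induction all later steps are full, contrary to hypothesis.
\end{proof}

\begin{proof}[(Proof of Theorem \ref{thm:path})]
Suppose that infinitely many steps are not full. Let $m$ be large, and put
\[j=\big\lfloor\sqrt{\log D_m}\big\rfloor,\qquad n=m+j+1 .\]
Then $\log D_n\leq2\log D_m$. By Proposition \ref{prop:run}, at least $j/(C\log\log D_m)$ of the steps $m,\dots,n-1$ are not full. Each of these has degree at most $d-1$. Therefore, for large $m$,
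\begin{equation}\label{eq:few}
[L_n:L_m]\leq d^{j+1}(1-1/d)^{j/(C\log\log D_m)}\leq\frac{d^j}{(\log D_m)^2}.
\end{equation}

We have $D_n\geq D_m\geq d^{C_3j}$ and $\hh(x_n)\leq\hh(a)/D_m\leq d^{-C_3j}$ for large $m$. So Proposition \ref{prop:collide} applies to $x_n$ and $\sigma x_n$, for each $\sigma$ in Lemma \ref{lem:different}. Together with \eqref{eq:few}, this gives
\[\int_{w\notin S}\big(\dd_{L_{m+1}}-\dd_{L_m}\big)\leq\frac C{(\log D_m)^2}.\]
The left side vanishes unless $D_{m+1}\geq2D_m$. Summing over $m$, we conclude that $\int_{w\notin S}\dd_{L_n}$ is bounded. Since $L_n/K$ is tamely ramified, $\dd_{L_n}(w)<1$ for every $w$, so the places above $S$ contribute at most $|S|$. Hence $r_n$ is bounded, which contradicts Proposition \ref{prop:genus}.
\end{proof}

\begin{proof}[(Proof of Theorem \ref{thm:main})]
Return to the original field $K$ and point $a$. The closed points of the schemes $\phi^{-n}(a)$ form a locally finite rooted tree. Call a closed point \emph{stable} if its scheme-theoretic preimage under every iterate is reduced and irreducible. The parent of an unstable point is unstable. If there were infinitely many unstable points, K\"onig's lemma would give a backward orbit consisting of them. But by Theorem \ref{thm:path}, all sufficiently late terms of a backward orbit are stable. Hence all points beyond some level are stable, and from that level on the number of irreducible factors is constant.
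\end{proof}

\begin{proof}[(Proof of Corollary \ref{cor:JL})]
In each case $\phi$ is tame, so it remains to see that $\phi$ is not postcritically finite. A postcritically finite polynomial of degree $d<p$ has potentially good reduction at every place \cite[\S7]{BIJL}, and so is isotrivial \cite[Theorem 1.9]{Baker}. A postcritically finite quadratic map in odd characteristic has constant multipliers \cite[Corollary 1.7]{BIJL}. It is then isotrivial, because a quadratic map is determined up to conjugacy by the multipliers of its fixed points \cite[\S4.6]{Silverman}. Finally, for $x^d+c$ with $c$ non-constant, the orbit of $0$ is unbounded at any pole of $c$.
\end{proof}

\section{Finite index arboreal representations}
We pass from primitive primes to maximal extensions by a standard inertia argument; compare \cite{Looper}, \cite{BT} and \cite[\S3]{HJ}. Proposition \ref{prop:inertia} supplies suitable primes at every vertex of the tree.

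\begin{proof}[(Proof of Theorem \ref{thm:index})]
The normalizations of Section \ref{sec:riccati} change $[K_n:K]$ by a bounded factor. We adopt them with $v=\phi(\gamma)$, and take $J=1$, so that $\mathcal G=\Mon(\phi)$. It suffices to show that $[K_{n+1}:K_n]\geq|\mathcal G|^{d^n}$ for large $n$.

Let $\Sigma_n$ be the set of places outside $S$ at which $\phi^{n+1}(\gamma)\equiv a$ and also $\phi^i(\delta)\equiv a$, for some critical point $\delta$ and some $1\leq i\leq n+1$ with $(\delta,i)\neq(\gamma,n+1)$. By hypothesis (1), such a point $\phi^i(\delta)$ either lies in a fixed finite set of postcritical points, or equals $\phi^j(\gamma)$ with $1\leq j\leq n$. The first case accounts for a bounded number of places, since $a$ is not postcritical. In the second case we have both $\phi^j(\gamma)\equiv a$ and $\phi^{n+1-j}(a)\equiv a$. Neither congruence is an equality, so they hold together at no more than $C\min(d^j,d^{n+1-j})$ places. Summing over $j$ gives $|\Sigma_n|\leq Cd^{n/2}$.

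Fix a backward orbit of $a$, and put $m=\lfloor\sqrt n\rfloor$ and $B=\lfloor\log n\rfloor$. By Theorem \ref{thm:path}, Proposition \ref{prop:noODE}(b) and the bound $r_m\leq Cm$, the hypotheses of Proposition \ref{prop:inertia} hold with $\Sigma=\Sigma_n$. So for large $n$ and each $\eta$, there is $w\notin S\cup\Sigma_n$ with $x_n\equiv v$ whose inertia group acts on $\phi^{-1}(x_n)$ as $I_\eta$.

At this $w$ we have $\phi^{n+1}(\gamma)\equiv a$. Since $w\notin\Sigma_n$, the reduction of $a$ is not a critical value of the reduction of $\phi^n$. So the points of $\phi^{-n}(a)$ are distinct modulo $w$. Let $x\neq x_n$ be one of them. If $x\equiv\phi(\delta)$ for a critical point $\delta$, then $\phi^{n+1}(\delta)\equiv a$. This forces $\delta=\gamma$ and $x\equiv x_n$, which is false. So the points of $\phi^{-1}(x)$ are also distinct modulo $w$.

It follows that the inertia group of $w$ in $\Gal(K_{n+1}/K)$ fixes $K_n$ and moves only the preimages of $x_n$. As $\eta$ varies, hypothesis (2) shows that these groups generate a copy of $\mathcal G$ in $\Gal(K_{n+1}/K_n)$, supported on $\phi^{-1}(x_n)$.

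By Theorem \ref{thm:main}, there are finitely many backward orbits such that every point of $\mathcal T$ is conjugate to a term of one of them. Hence for all large $n$ there is such a copy of $\mathcal G$ above every point of $\phi^{-n}(a)$. These copies have disjoint supports, so $[K_{n+1}:K_n]\geq|\mathcal G|^{d^n}$, as required.
\end{proof}

\end{document}
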